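\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}

\begin{document}

\title{Nonisotopic polydisks without holomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Hind's theorem that polydisks, and products of a disk with an ellipsoid, can have nonisotopic symplectic embeddings into $B^4 \times \RR^{2(n-2)}$. The tools are the gradient flow of the action on a finite dimensional space of loops, and the fact that a sphere is not contractible.
\end{abstract}

\section{Introduction}

Let $\RR^{2n}=\CC^n$ carry the symplectic form $\sum_j dx_j\wedge dy_j$, where $z_j=x_j+iy_j$. We are concerned with products of the ellipsoids
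$$E(a_1,\dots,a_d)=\Big\{\sum_j \frac{\pi|z_j|^2}{a_j}\le 1\Big\}\subset\CC^d.$$
The main examples are the polydisks and the polylike domains,
$$P(a_1,\dots,a_n)=E(a_1)\times\dots\times E(a_n),$$
$$Q(b,a_2,\dots,a_n)=E(b)\times E(a_2,\dots,a_n).$$
We write $B^4(R)=E(R,R)$, and $\mathring B^4(R)$ for its interior. A symplectic isotopy of a compact set $X\subset \CC^n$ is a smooth family $\phi_s$, $0\le s\le 1$, of symplectic embeddings of a neighborhood of $X$ into $\CC^n$.

The earliest nonisotopic polydisks were found by Floer, Hofer and Wysocki \cite{fhw}. They used symplectic homology to distinguish the two coordinate embeddings of $P(a,b)$ into $P(R,R)$ when $\max(a,b)<R<a+b$. For embeddings into a ball there is the following result.

\begin{theorem}[Hind, \cite{hind4} Theorem 1.1]\label{four}
If $a<b$, then no Hamiltonian diffeomorphism supported in $\mathring B^4(2a+b)$ takes $P(a,b)$ into $\mathring B^4(a+b)$.
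\end{theorem}

Hind then extended this to all dimensions in \cite{hind}. Our purpose is to give a short proof of that extension, in the following form.

\begin{theorem}[cf.\ Hind, \cite{hind} Theorem 1.3]\label{polylike}
Let $n\ge 2$, $a_2\le b$, and $a_j\ge 2a_2$ for $j\ge3$. If a symplectomorphism $\phi$ of $\RR^{2n}$ is the identity outside $\mathring B^4(2a_2+b)\times\RR^{2(n-2)}$, then
$$\phi(Q(b,a_2,\dots,a_n))\not\subset \mathring B^4(a_2+b)\times\RR^{2(n-2)}.$$
\end{theorem}

The same proof gives the companion statement for polydisks.

\begin{theorem}[cf.\ Hind, \cite{hind} Theorem 1.5]\label{polydisk}
Let $n\ge3$, $a_1\le\dots\le a_n$ and $a_1+a_3<R<2a_1+a_3$. Let $f:P(a_1,\dots,a_n)\to B^4(R)\times\RR^{2(n-2)}$ be the map exchanging $z_2$ and $z_3$. No symplectic isotopy within $B^4(R)\times\RR^{2(n-2)}$ joins $f$ to an embedding into $\mathring B^4(a_1+a_3)\times\RR^{2(n-2)}$. So if $a_2<a_3$, then $f$ and the inclusion lie in different path components of the space of embeddings.
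\end{theorem}

These hypotheses are slightly weaker than those of \cite{hind}. There the inequalities in Theorem \ref{polylike} are strict and $\phi$ is Hamiltonian, and Theorem \ref{polydisk} carries the extra condition $a_3>2a_1$. The separate results of \cite{hind} on extending embeddings to ellipsoids are not treated here.

Both theorems come from a gap in the actions of each factor of the domain, and it is no harder to prove them in that generality. Partition $\{1,\dots,n\}$ into sets $I_1,\dots,I_r$ and let
$$X=E_1\times\dots\times E_r,\qquad E_l=\{q_l\le1\}\subset\CC^{I_l},\qquad q_l=\sum_{j\in I_l}\frac{\pi|z_j|^2}{a_j}.$$
The spectrum of $E_l$ is the set $\Sigma_l=\{ka_j \mid j\in I_l,\ k=0,1,2,\dots\}$; note that it contains $0$. Choose $\sigma_l\in\Sigma_l$ for each $l$ and put
$$\sigma=\sum_l\sigma_l,\qquad m_j=\lfloor \sigma_l/a_j\rfloor\ \ (j\in I_l),\qquad \mu(z)=\sum_j m_j\pi|z_j|^2.$$
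The maximum of $\mu$ on $X$ is $\sigma$. We show that an isotopy must raise this maximum by a definite amount before it can lower it.

\begin{theorem}\label{gap}
Let $g>0$ be such that $\Sigma_l\cap(\sigma_l,\sigma_l+g)=\emptyset$ for every $l$. Let $\phi_s$ be a symplectic isotopy of $X$, starting at the inclusion, with $\phi_s(X)\subset\{\mu<\sigma+g\}$ for all $s$. Then $\phi_1(X)\not\subset\{\mu<\sigma\}$.
\end{theorem}

In both applications $\mu=\pi|z_1|^2+\pi|z_2|^2$. For Theorem \ref{polylike} one takes $\sigma_1=b$ and $\sigma_2=g=a_2$.

The only earlier proof of Theorem \ref{polylike} for $n\ge 3$ that we know of is Hind's, which counts finite energy planes in the complement of the domain in $\CC P^2\times\RR^{2(n-2)}$. It needs the compactness theorem of symplectic field theory, index formulas, automatic and equivariant transversality, positivity of intersections and the $4$-dimensional analysis of \cite{hind4}. The proof below uses none of these, nor any Floer theory or symplectic capacity.

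Its techniques are classical. Truncating Fourier series and applying linking arguments to the action goes back to Rabinowitz \cite{rab}, and nonresonance at infinity is used as by Amann and Zehnder \cite{az}. The Hamiltonians adapted to a domain, and the estimate on a small sphere of loops, follow the constructions of capacities by Ekeland and Hofer \cite{eh} and Hofer and Zehnder \cite{hz}. The idea that a class living in a bounded window of actions can obstruct an isotopy comes from \cite{fhw}, and was developed by Gutt and Usher \cite{gu} using equivariant symplectic homology. The threshold $2a+b$ also appears for Lagrangian tori, see Chekanov and Schlenk \cite{cs} and Hind and Zhang \cite{hzh}. What we add is that, for a product of ellipsoids, the class can be represented by a sphere built by hand one factor at a time. No homology theory then has to be constructed or computed.

\vspace{0.2in}

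{\bf Outline of the paper.}

Section \ref{loops} proves Theorem \ref{gap} by contradiction. In section \ref{approx} we encode the isotopy by Hamiltonians $H_s$ and the domain by a Hamiltonian $K$. In section \ref{action} we compute the actions of their periodic orbits, and show that gradient flows on trigonometric polynomials cross any interval free of such actions. In section \ref{link} we use $K$ to build a sphere of loops lying in a superlevel set $Y_s$ of the action of each $H_s$. It is contractible in $Y_1$ and not in $Y_0$, although its contractibility cannot depend on $s$.

Theorems \ref{polylike} and \ref{polydisk} are deduced in section \ref{apps}.

\section{Trigonometric loops.}\label{loops}

Throughout this section $\phi_s$ is as in Theorem \ref{gap}, and we suppose that $\phi_1(X)\subset\{\mu<\sigma\}$. As $X$ is convex, the vector field generating the isotopy is Hamiltonian near $\phi_s(X)$. After cutting off its Hamiltonian we may assume that $\phi_s$ is a compactly supported Hamiltonian isotopy of $\CC^n$ with $\phi_0=\mathrm{id}$.

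\subsection{Hamiltonians adapted to $X$.}\label{approx}

Define
$$H_s=(\mu+\epsilon\pi|z|^2)\circ\phi_s.$$
By compactness we can fix $0<\epsilon<\min(1,g)$ so small that on the set $U=\{\max_l q_l\le1+\epsilon\}$ we have
\begin{equation}\label{onU}
H_s\le\sigma+g-(r+3)\epsilon\ \text{ for all } s,\qquad H_1\le\sigma-(r+2)\epsilon.
\end{equation}
The $H_s$ agree with one quadratic form outside a compact set, so there is an $M>0$ with $H_s\le M\max_l q_l$ outside $U$, for all $s$.

Choose smooth convex functions $f_l:\RR\to[-\epsilon,\infty)$ such that
\begin{itemize}
\item $f_l(x)=\sigma_l(x-1)$ for $x$ near $1$;
\item $f_l(x)\ge Mx$ for $x\ge1+\epsilon$;
\item for large $x$, the slope $f_l'(x)$ is a constant $L\notin\Sigma_l$.
\end{itemize}
For instance, take $L$ large and convolve $\max\{-\epsilon,\ \sigma_l(x-1),\ L(x-1-\frac\epsilon2)\}$ with a narrow even bump function of integral $1$. Set $K_l=f_l\circ q_l$, a function on $\CC^{I_l}$, and $K=\sum_lK_l$.

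We have $K+r\epsilon\ge0$ on $U$, and $K+r\epsilon\ge H_s$ outside $U$. The right hand sides in \eqref{onU} are nonnegative because $H_s\ge0$. Therefore, on all of $\CC^n$,
\begin{equation}\label{compare}
H_s\le K+\sigma+g-3\epsilon\ \text{ for all } s,\qquad H_1\le K+\sigma-2\epsilon.
\end{equation}

\subsection{Actions and gradient flows.}\label{action}

For a smooth function $G$ on $\CC^d$, the action of a loop $\gamma:\RR/\ZZ\to\CC^d$ is
$$\A_G(\gamma)=\int_0^1\Big(\frac12\langle-i\dot\gamma,\gamma\rangle-G(\gamma)\Big)dt,$$
where $\langle\ ,\ \rangle$ is the Euclidean inner product. By an orbit of $G$ we mean a loop solving Hamilton's equation $\dot\gamma=i\nabla G(\gamma)$.

\begin{lemma}\label{spectrum}
Every orbit of $H_s$ has action $0$. No orbit of $K_l$ has action in $(\sigma_l,\sigma_l+g)$.
\end{lemma}

\begin{proof}
The flow of $H_0$ multiplies $z_j$ by $e^{2\pi i(m_j+\epsilon)t}$, so its only orbit is the origin. The map $\phi_s$ conjugates the flow of $H_s$ to that of $H_0$. Hence the only orbit of $H_s$ is the constant loop at $\phi_s^{-1}(0)$, where $H_s$ vanishes.

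Along an orbit of $K_l$ the function $q_l$ has a constant value $x$, the coordinate $z_j$ is multiplied by $e^{2\pi if_l'(x)t/a_j}$, and the action is $xf_l'(x)-f_l(x)$. This expression equals $\sigma_l$ at $x=1$ and has derivative $xf_l''(x)\ge0$. So if the action exceeds $\sigma_l$, then $x>1$ and $f_l'(x)>f_l'(1)=\sigma_l$. Some coordinate of the orbit is then nonzero, and periodicity forces $f_l'(x)\in\Sigma_l$. Thus $f_l'(x)\ge\sigma_l+g$. By convexity $f_l(x)\le(x-1)f_l'(x)$, so the action is at least $f_l'(x)\ge\sigma_l+g$.
\end{proof}

Let $V_N$ be the finite dimensional space of loops in $\CC^d$ with coordinates
$$\gamma_j(t)=\sum_{|k|\le N}\gamma_{j,k}e^{2\pi ikt},$$
equipped with the $L^2$ inner product. By Parseval's identity,
\begin{equation}\label{quadratic}
\A_G(\gamma)=\pi\sum_{j,k}(k-\lambda_j)|\gamma_{j,k}|^2\qquad\text{when } G=\sum_j\lambda_j\pi|z_j|^2.
\end{equation}

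\begin{lemma}\label{flow}
Let $G_s$, $0\le s\le1$, be a smooth family of functions on $\CC^d$, all equal outside a fixed compact set to $c+\sum_j\lambda_j\pi|z_j|^2$, where no $\lambda_j$ is an integer. Suppose that no orbit of any $G_s$ has action in $[\alpha,\beta]$. Then there is a $T$ such that, for all large $N$ and all $s$, the time $T$ map of the upward gradient flow of $\A_{G_s}|_{V_N}$ takes $\{\A_{G_s}\ge\alpha\}$ into $\{\A_{G_s}\ge\beta\}$.
\end{lemma}

\begin{proof}
The gradient is $-i\dot\gamma-P_N\nabla G_s(\gamma)$, where $P_N$ is the orthogonal projection from $L^2$ to $V_N$. It is globally Lipschitz on $V_N$, so its flow is complete. It suffices to find $\kappa>0$ such that, for all large $N$ and all $s$, the gradient has norm at least $\kappa$ wherever the action lies in $[\alpha,\beta]$. We can then take $T=(\beta-\alpha)/\kappa^2$.

If there is no such $\kappa$, we find $N_\nu\to\infty$, $s_\nu\to s$ and $\gamma^\nu\in V_{N_\nu}$ with $\A_{G_{s_\nu}}(\gamma^\nu)\in[\alpha,\beta]$ and
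\begin{equation}\label{almost}
-i\dot\gamma^\nu-P_{N_\nu}\nabla G_{s_\nu}(\gamma^\nu)\to0\quad\text{in }L^2.
\end{equation}
Let $\Lambda=\mathrm{diag}(2\pi\lambda_j)$. Since $\nabla G_s(z)-\Lambda z$ is uniformly bounded, the loops $-i\dot\gamma^\nu-\Lambda\gamma^\nu$ are bounded in $L^2$. Their Fourier coefficients are $2\pi(k-\lambda_j)\gamma^\nu_{j,k}$, and $|k-\lambda_j|/(1+|k|)$ is bounded away from $0$. So $\gamma^\nu$ and $\dot\gamma^\nu$ are bounded in $L^2$. By Arzel\`a--Ascoli a subsequence converges uniformly to a loop $\gamma$, with $\dot\gamma^\nu\to\dot\gamma$ weakly in $L^2$. Pairing \eqref{almost} with an arbitrary trigonometric polynomial gives $-i\dot\gamma=\nabla G_s(\gamma)$. The actions converge as well, so $\gamma$ is an orbit of $G_s$ with action in $[\alpha,\beta]$, contrary to hypothesis.
\end{proof}

The condition at infinity holds for the family $H_s$, with $\lambda_j=m_j+\epsilon$, and for the constant family $K_l$, with $\lambda_j=L/a_j$.

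\subsection{A linking sphere.}\label{link}

From now on $V_N$ consists of loops in $\CC^n$, and $N>\max_j m_j$. Let $W\subset V_N$ be the subspace on which $\gamma_{j,k}=0$ for all $k\le m_j$, and let $\Pi:V_N\to W$ be the orthogonal projection. Grouping the coordinates according to the factors of $X$ gives splittings $V_N=\bigoplus_lV^l$ and $W=\bigoplus_lW^l$, and $\A_K$ is the sum of the functions $\A_{K_l}$ on the $V^l$. We first work in one factor.

\begin{lemma}\label{disk}
For all large $N$ there are a compact convex neighborhood $D_l$ of $0$ in $W^l$ and a continuous map $h_l:D_l\to V^l$ such that
\begin{enumerate}[i.]
\item $\A_{K_l}\circ h_l\ge\sigma_l$ on $D_l$, and $\A_{K_l}\circ h_l\ge\sigma_l+g-\epsilon$ on $\partial D_l$;
\item $\Pi\circ h_l$ is homotopic to the inclusion through maps $D_l\to W^l$ having no zero on $\partial D_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
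Write $K_l=\sigma_l(q_l-1)+\rho$. The function $\rho$ is nonnegative by convexity of $f_l$, vanishes near $\partial E_l$, and grows at most quadratically. By \eqref{quadratic},
$$\A_{K_l}(\gamma)=\sigma_l+B(\gamma)-\int_0^1\rho(\gamma)\,dt,\qquad B(\gamma)=\pi\sum_{j\in I_l}\sum_k\Big(k-\frac{\sigma_l}{a_j}\Big)|\gamma_{j,k}|^2.$$
The coefficients of $B$ with $k\le m_j$ are nonpositive, so
\begin{equation}\label{kernel}
\A_{K_l}\le\sigma_l\quad\text{on }V^l\cap\ker\Pi.
\end{equation}
If $k>m_j$ then $ka_j\ge\sigma_l+g$, so the coefficient $k-\sigma_l/a_j$ is at least $kg/(\sigma_l+g)$. In particular $B$ is positive definite on $W^l$. It also controls the $L^4$ norm there. Indeed, for a scalar polynomial $u=\sum_{k\ge1}u_ke^{2\pi ikt}$, Parseval's identity and Cauchy--Schwarz give
$$\int_0^1|u|^4dt=\sum_\nu\Big|\sum_{k+k'=\nu}u_ku_{k'}\Big|^2\le\sum_{k,k'}(k+k'-1)|u_k|^2|u_{k'}|^2\le\Big(\sum_kk|u_k|^2\Big)^2.$$
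Applying this to each coordinate, we get $\int_0^1|w|^4dt\le C_1B(w)^2$ for $w\in W^l$, with $C_1$ independent of $N$.

Since $\sigma_l\in\Sigma_l$, there is a $j\in I_l$ with $m_ja_j=\sigma_l$. Let $p$ be the loop whose $j$th coordinate is $\sqrt{a_j/\pi}\,e^{2\pi im_jt}$ and whose other coordinates vanish. For $w\in W^l$ we have $\Pi(p+w)=w$ and $B(p+w)=B(w)$. As $p$ lies on $\partial E_l$, the properties of $\rho$ give a constant $C_2$ with $\rho(p(t)+\xi)\le C_2|\xi|^4$ for all $t$ and all $\xi\in\CC^{I_l}$. Hence
$$\A_{K_l}(p+w)\ge\sigma_l+B(w)-C_1C_2B(w)^2\qquad\text{for }w\in W^l.$$
Fix $0<\delta<g-\epsilon$, independent of $N$, with $4C_1C_2\delta\le1$, and let $D_l=\{w\in W^l\mid B(w)\le2\delta\}$. Then $\A_{K_l}(p+w)$ is at least $\sigma_l$ on $D_l$ and at least $\sigma_l+\delta$ on $\partial D_l$.

By Lemma \ref{spectrum}, Lemma \ref{flow} applies to $K_l$ and the interval $[\sigma_l+\delta,\sigma_l+g-\epsilon]$. Let $\eta_\tau$, $0\le\tau\le T$, be the gradient flow, and put $h_l(w)=\eta_T(p+w)$. The action does not decrease along the flow, so (i) holds for large $N$. For $w\in\partial D_l$ the action of $\eta_\tau(p+w)$ exceeds $\sigma_l$ for all $\tau$, and so $\Pi\eta_\tau(p+w)\ne0$ by \eqref{kernel}. The maps $w\mapsto\Pi\eta_\tau(p+w)$ therefore form the homotopy in (ii).
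\end{proof}

Fix $N$ large enough for Lemma \ref{disk} to hold for every $l$, and for Lemma \ref{flow} to hold for the family $H_s$ and the interval $[\epsilon,2\epsilon]$. The latter is possible by Lemma \ref{spectrum}. Set
$$D=D_1\times\dots\times D_r\subset W,\qquad h=h_1\times\dots\times h_r:D\to V_N.$$
A point of $\partial D$ has at least one component in the corresponding $\partial D_l$. Thus $\A_K\circ h\ge\sigma$ on $D$ and $\A_K\circ h\ge\sigma+g-\epsilon$ on $\partial D$. With \eqref{compare} this gives
\begin{equation}\label{levels}
\A_{H_s}\circ h\ge2\epsilon\ \text{ on }\partial D\text{ for all }s,\qquad\A_{H_1}\circ h\ge2\epsilon\ \text{ on }D.
\end{equation}
So the sphere $h|_{\partial D}$ lies in each of the sets
$$Y_s=\{\gamma\in V_N\mid\A_{H_s}(\gamma)\ge\epsilon\},$$
and it is contractible in $Y_1$.

\begin{lemma}\label{start}
The sphere $h|_{\partial D}$ is not contractible in $Y_0$.
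\end{lemma}

\begin{proof}
By \eqref{quadratic} with $\lambda_j=m_j+\epsilon$, we have $\A_{H_0}\le0$ on $\ker\Pi$. Hence $\Pi$ maps $Y_0$ into $W\setminus\{0\}$. The product of the homotopies in Lemma \ref{disk} (ii) has no zero on $\partial D$. So $\Pi\circ h|_{\partial D}$ is homotopic in $W\setminus\{0\}$ to the inclusion of $\partial D$, which is not contractible there.
\end{proof}

\begin{lemma}\label{continue}
If $h|_{\partial D}$ is contractible in $Y_s$ for one $s$, then it is contractible in $Y_s$ for all $s$.
\end{lemma}

\begin{proof}
Let $u:D\to Y_s$ extend $h|_{\partial D}$, and let $\eta_\tau$, $0\le\tau\le T$, be the gradient flow of $\A_{H_s}$ from Lemma \ref{flow}. By \eqref{levels} the homotopy $\eta_\tau\circ h|_{\partial D}$ stays in $\{\A_{H_s}\ge2\epsilon\}$. Its final sphere bounds the disk $\eta_T\circ u$, which lies in the same set. So $h|_{\partial D}$ is contractible in $\{\A_{H_s}\ge2\epsilon\}$. This set is contained in $Y_{s'}$ whenever $\sup|H_s-H_{s'}|\le\epsilon$. As the isotopy is compactly supported, this holds whenever $|s-s'|$ is below a fixed positive bound, and finitely many such steps reach any point of $[0,1]$.
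\end{proof}

Since the sphere is contractible in $Y_1$, Lemma \ref{continue} contradicts Lemma \ref{start}. This proves Theorem \ref{gap}. \qed

\section{Isotopies of polylike domains and polydisks.}\label{apps}

\begin{proof}[Proof of Theorem \ref{polylike}]
Take $X=E(b)\times E(a_2,\dots,a_n)$ with $\sigma_1=b$ and $\sigma_2=g=a_2$. The interval $(b,b+a_2)$ contains no multiple of $b$, because $a_2\le b$. The interval $(a_2,2a_2)$ contains no multiple of any of $a_2,\dots,a_n$, because $a_j\ge2a_2$ for $j\ge3$. So Theorem \ref{gap} applies, with $\mu=\pi|z_1|^2+\pi|z_2|^2$ and $\sigma=a_2+b$. It remains to join the inclusion of $X$ to $\phi|_X$ by a symplectic isotopy inside
$$Z=\{\mu<\sigma+g\}=\mathring B^4(2a_2+b)\times\RR^{2(n-2)}.$$

If $\phi$ is generated by a Hamiltonian supported in $Z$, its flow is such an isotopy. In general we use the Alexander trick. Pick $\zeta\in Z$ with $\pi|\zeta_2|^2>a_2$, and let $d_\lambda(z)=\zeta+\lambda(z-\zeta)$ for $0<\lambda\le1$. The symplectomorphism $d_\lambda\circ\phi\circ d_\lambda^{-1}$ is the identity outside $d_\lambda(Z)$. By convexity $d_\lambda(Z)\subset Z$, so it preserves $Z$ and maps $X$ into $Z$. For $\lambda=1$ it is $\phi$. For small $\lambda$ it is the identity near $X$, since on $d_\lambda(Z)$ the coordinate $z_2$ is uniformly close to $\zeta_2$.
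\end{proof}

\begin{proof}[Proof of Theorem \ref{polydisk}]
Let $X=P(a_1,a_3,a_2,a_4,\dots,a_n)$ be the image of $f$, viewed as a product of $n$ disks. Take $\sigma_1=a_1$, $\sigma_2=a_3$, $\sigma_l=0$ for $l\ge3$, and $g=a_1$. Every disk has area at least $g$, so the gap condition holds. Again $\mu=\pi|z_1|^2+\pi|z_2|^2$, and now $\sigma=a_1+a_3$ and $R<\sigma+g$. Given an isotopy $\psi_s$ in $B^4(R)\times\RR^{2(n-2)}$ with $\psi_0=f$, apply Theorem \ref{gap} to $\psi_s\circ f^{-1}$. It shows that the image of $\psi_1$ is not contained in $\mathring B^4(a_1+a_3)\times\RR^{2(n-2)}$. When $a_2<a_3$ the image of the inclusion is contained in this set, which gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{az} H. Amann and E. Zehnder, Periodic solutions of asymptotically linear Hamiltonian systems, {\it Manuscripta Math.} 32 (1980), 149--189.

\bibitem{cs} Yu. Chekanov and F. Schlenk, Lagrangian product tori in tame symplectic manifolds, {\it Comment. Math. Helv.} 91 (2016), 445--475.

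\bibitem{eh} I. Ekeland and H. Hofer, Symplectic topology and Hamiltonian dynamics I, II, {\it Math. Z.} 200 (1989), 355--378, and 203 (1990), 553--567.

\bibitem{fhw} A. Floer, H. Hofer and K. Wysocki, Applications of symplectic homology I, {\it Math. Z.} 217 (1994), 577--606.

\bibitem{gu} J. Gutt and M. Usher, Symplectically knotted codimension-zero embeddings of domains in $\RR^4$, {\it Duke Math. J.} 168 (2019), 2299--2363.

\bibitem{hind4} R. Hind, Symplectic folding and nonisotopic polydisks, {\it Algebr. Geom. Topol.} 13 (2013), 2171--2192.

\bibitem{hind} R. Hind, Symplectic isotopies in dimension greater than four, arXiv:1403.3846.

\bibitem{hzh} R. Hind and J. Zhang, Hamiltonian knottedness and lifting paths from the shape invariant, arXiv:2105.04526.

\bibitem{hz} H. Hofer and E. Zehnder, {\it Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, Basel, 1994.

\bibitem{rab} P. H. Rabinowitz, Periodic solutions of Hamiltonian systems, {\it Comm. Pure Appl. Math.} 31 (1978), 157--184.

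\end{thebibliography}

\end{document}
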